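\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{\vspace{-1.5cm}Cycle lengths in the percolated hypercube: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Anastos, Diskin, Erde, Kang, Krivelevich and Lichev proved that, once $pd$ exceeds a constant depending on $\eps>0$, the percolated hypercube $Q^d_p$ typically has a cycle of each even length from $4$ to $(1-\eps)2^d$. Their argument builds on their earlier theorem on nearly spanning cycles. We give a short proof that does not assume that theorem, and so reproves it as well. The only outside tools are the inequalities of Chernoff and McDiarmid and the edge-isoperimetric inequality for the hypercube.
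\end{abstract}

\section{Introduction}

Long cycles appear in the binomial random graph $G(n,p)$ well before Hamilton cycles do. By theorems of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS81} and of Fernandez de la Vega~\cite{Fdlv79}, a large constant average degree typically suffices for a cycle that misses only a small proportion of the vertices. Much is also known about which lengths occur. Cooper and Frieze~\cite{CF90} located the moment at which the random graph process acquires cycles of all lengths, and the sparse regime was treated by Alon, Krivelevich and Lubetzky~\cite{AKL22} and by Anastos~\cite{A23}.

The corresponding questions for the hypercube took much longer to answer. The \emph{hypercube} $Q^d$ has vertex set $\{0,1\}^d$, with two vertices adjacent when their Hamming distance is one, and the \emph{percolated hypercube} $Q^d_p$ keeps each of its edges independently with probability $p$. A giant component emerges around $p=1/d$~\cite{AKS82,BKL92}, while Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus~\cite{CEGKO24} showed that Hamiltonicity has its threshold at $p=1/2$. For $p=c/d$ with $c$ large, Anastos, Diskin, Erde, Kang, Krivelevich and Lichev~\cite{Nearly} found a nearly spanning cycle. More recently, Anastos~\cite{A26} found a cycle of linear length for every constant $c>1$.

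Since $Q^d$ is bipartite, only even lengths can occur. The authors of~\cite{Nearly} went on to prove in~\cite{Lengths} that almost all of them do. The purpose of this paper is to give a simpler proof of their result.

\begin{thm}\label{thm:main}
Let $\eps\in(0,1)$. There is a constant $c(\eps)=O(\eps^{-4})$ such that, if $c\ge c(\eps)$ and $p=c/d$, then \textbf{whp}\footnote{That is, with probability $1-o(1)$ as $d\to\infty$.} $Q^d_p$ has a cycle of length $\ell$ for every even $\ell$ with $4\le \ell\le(1-\eps)2^d$.
\end{thm}

The proof in~\cite{Lengths}, which also gives a polynomial dependence on $1/\eps$, treats four ranges of lengths separately. It relies on the theorem of~\cite{Nearly}, itself proved by a five-stage construction, and on an extension of that theorem to mixed vertex and edge percolation. It also uses results on monotone paths~\cite{ADEK24} and on the size and diameter of the giant component~\cite{AKS82,BKL92,DEKK24}. We use none of these. Our argument rests on three observations.

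First, almost all vertices can be covered by disjoint paths on about $2^{d^{3/4}}$ vertices each. One depth-first search finds such paths meeting almost all \emph{edges} of the host graph. We repeat the search a bounded number of times, each time along a new block of coordinates. The two ends of an edge in a new direction have been left uncovered independently, so a large uncovered set spans many such edges, and the next search makes progress.

Second, paths this long are easy to join. Two large sets in $Q^d$ are linked by many disjoint paths of length $O(d^{2/3})$. Each survives percolation with probability only $\exp(-O(d^{2/3}\log d))$, but we have so few paths to join that this is enough for a union bound over all their subfamilies.

Third, short cycles come from long ones by the pigeonhole principle. A path of given length in a small subcube has few possible pairs of ends, so it is likely that some two adjacent subcubes contain such paths with the same ends.

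Several ingredients are borrowed. The plan of covering the cube by paths and joining their end segments through a reservoir is that of~\cite{Nearly}. Anastos~\cite{A26} starts from exponentially long paths that cover a constant proportion of the vertices, and joins them in reserved subcubes using the expansion of their giant components. From~\cite{Lengths} we take two devices: forming a cycle from paths in adjacent subcubes, and correcting a length by replacing edges with paths of length three. Our first search is analysed in the manner of Krivelevich and Sudakov~\cite{KS13} and Riordan~\cite{R14} (see also~\cite{K19}), and its repetition is in the spirit of the R\"odl nibble~\cite{R85}. The union bound in the joining step is modelled on the sprinkling argument of~\cite{AKS82}, and the search used there is due to Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS12}.

Our method does not settle the conjecture from~\cite{Nearly} that one may take $\eps$ exponentially small in $c$, or the question from~\cite{Lengths} of whether all even lengths up to that of a longest cycle occur.

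\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation and collects standard facts. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $V(H)$ for the vertex set of a graph $H$, $e(H)$ for its number of edges, and $H_p$ for the random subgraph that keeps each edge independently with probability $p$. The length of a path or cycle is its number of edges. Distances are measured in the unpercolated hypercube. We identify $Q^{a+b}$ with the Cartesian product $Q^a\times Q^b$, and write its vertices as pairs $(x,y)$. Asymptotic notation in the proofs refers to $d\to\infty$ with $\eps$ fixed, and $d$ is always assumed to be sufficiently large in terms of $\eps$.

\subsection{Auxiliary results}
We quote three classical inequalities: Chernoff's bound~\cite[Theorem~2.1]{JLR00}, McDiarmid's inequality~\cite{M89}, and the edge-isoperimetric inequality~\cite{H64,H76}.

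\begin{lemma}\label{l:chernoff}
If $X$ is a binomial random variable with mean $\mu$, then $\bP[X\le\mu/2]\le\exp(-\mu/8)$.
\end{lemma}

\begin{lemma}\label{l:mcdiarmid}
Let $X$ be a function of $k$ independent random variables which changes by at most $1$ when any one of them is changed. Then $\bP[|X-\bE X|\ge a]\le 2\exp(-2a^2/k)$ for all $a>0$.
\end{lemma}

\begin{lemma}\label{l:iso}
Every non-empty set $S$ of vertices of a hypercube spans at most $\frac12|S|\log_2|S|$ edges.
\end{lemma}

The next two facts are also standard. We include their proofs.

\begin{lemma}\label{l:close}
If $d$ is large and $A,B\subseteq V(Q^d)$ each have at least $2^d/d^8$ vertices, then some vertex of $A$ is within distance $d^{2/3}$ of some vertex of $B$.
\end{lemma}
\begin{proof}
Let $f(v)$ be the distance from $v$ to $A$, and let $\mu$ be the average of $f$. By Lemma~\ref{l:mcdiarmid}, the proportion of vertices $v$ with $|f(v)-\mu|\ge d^{2/3}/2$ is at most $2\exp(-d^{1/3}/2)<d^{-8}$. So there are $a\in A$ and $b\in B$ at which $f$ is within $d^{2/3}/2$ of $\mu$. As $f(a)=0$, we get $f(b)\le d^{2/3}$.
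\end{proof}

\begin{lemma}\label{l:dominating}
For every $\delta>0$ there are an integer $m$ and a set $D\subseteq V(Q^m)$ with $|D|\le\delta 2^m$ such that $D$ induces a connected subgraph and every vertex outside $D$ has a neighbour in $D$.
\end{lemma}
\begin{proof}
Choose $j\ge1$ with $2^{1-j}\le\delta$, let $h=2^j-1$, and label the coordinates of $Q^h$ by the non-zero vectors of $\mathbb F_2^j$. The \emph{Hamming code} $\Gamma$ consists of the vertices for which the labels of the non-zero coordinates sum to zero. It has density $2^{-j}$. If the sum at a vertex is $\sigma\ne0$, then flipping coordinate $\sigma$ gives a neighbour in $\Gamma$. Take $m=2h$ and $D=(\Gamma\times\{0,1\}^h)\cup(\{0,1\}^h\times\{\mathbf 0\})$. The first part dominates $Q^m$ and is a union of subcubes, each of which meets the subcube forming the second part. The density of $D$ is at most $2^{-j}+2^{-h}\le\delta$.
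\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We distinguish short cycles, of length up to about $2^{d/6}$, from long ones. Both are obtained from the following statement.

\begin{proposition}\label{p:long}
For every $\eps\in(0,1/2]$ there is $c_0=O(\eps^{-4})$ such that the following holds for all large $d$ and all $p\ge c_0/d$. With probability at least $1-2^{-d}$, the graph $Q^d_p$ has a cycle of every even length in $[2^{d-2},(1-\eps)2^d]$.
\end{proposition}

We first deduce the theorem, and then prove the proposition in three steps.

\paragraph{Finding short cycles.}

\begin{lemma}\label{l:short}
Let $d$ be large, $k=\lfloor d/6\rfloor$, $p\ge1/d$ and $\ell\ge1$. Suppose that $Q^k_p$ has a path of length $\ell$ with probability at least $1/2$. Then $Q^d_p$ has a cycle of length $2\ell+2$ with probability at least $1-\exp(-2^{d/7})$.
\end{lemma}
\begin{proof}
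There are at most $4^k$ possible pairs of ends. Hence some fixed $u,v\in V(Q^k)$ are joined in $Q^k_p$ by a path of length $\ell$ with probability at least $4^{-k}/2$. If this happens in both halves of $Q^k\times Q^1$, and the edges $(u,0)(u,1)$ and $(v,0)(v,1)$ are present, we obtain a cycle of length $2\ell+2$. So $Q^{k+1}_p$ has such a cycle with probability at least $p^22^{-4k-2}$. Since $Q^d$ splits into $2^{d-k-1}$ disjoint copies of $Q^{k+1}$, the probability that $Q^d_p$ has none is at most $\exp(-p^22^{d-5k-3})\le\exp(-2^{d/7})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{p:long}]
We may assume that $\eps\le1/2$. Let $c(\eps)=\max\{7c_0,1\}$ and $k=\lfloor d/6\rfloor$. For each integer $j\in[k,d]$ we have $p\ge c_0/j$, so the proposition applies to a fixed $j$-dimensional subcube. With probability at least $1-\sum_{j\ge k}2^{-j}=1-o(1)$, its conclusion holds for all these $j$. As $(1-\eps)2^j\ge2^{j-1}$, this gives every even length in $[2^{k-2},(1-\eps)2^d]$.

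The case $j=k$ also shows that, with probability at least $1/2$, the graph $Q^k_p$ has a cycle of length $2^{k-1}$, and hence a path of each length $\ell\le2^{k-2}$. By Lemma~\ref{l:short} and a union bound over these $\ell$, \textbf{whp} $Q^d_p$ has a cycle of every even length in $[4,2^{k-1}]$.
\end{proof}

\paragraph{Covering the cube with paths.}
We turn to Proposition~\ref{p:long}. Fix $\eps\in(0,1/2]$ and set
\[
\delta=\eps/6,\qquad t=\lceil4/\delta^2\rceil,\qquad \rho=\frac{10t}{\delta^2d},\qquad n=2^d,\qquad L=2^{\lceil d^{3/4}\rceil},\qquad r=\lceil d^{2/3}\rceil .
\]
The point of the last two choices is that $\log L=o(d)$ while $d^r=L^{o(1)}$. Let $c_0=30t/\delta^2$. For $p\ge c_0/d=3\rho$, we may couple $Q^d_p$ so that it contains the union of three independent copies $G_1,G_2,G_3$ of $Q^d_\rho$. Each step of the proof uses one of them.

Take $m$ and $D$ from Lemma~\ref{l:dominating}, so that $m$ is a constant, and write $Q^d=Q^{d-m}\times Q^m$. The subcubes $Q^{d-m}\times\{y\}$ are called \emph{fibres}. The \emph{reservoir} is $R=\{0,1\}^{d-m}\times D$, and it has at most $\delta n$ vertices. A \emph{piece} is a path on exactly $L$ vertices, and a \emph{packing} is a family of vertex-disjoint pieces.

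\begin{lemma}\label{l:dfs}
Let $2^k\ge L$, and let $H$ be a subgraph of $Q^k$ with maximum degree at most $s$. Let $X$ be the number of vertices covered by a largest packing in $H_\rho$. Then
\[
s\cdot\bE X\ge e(H)-2^k\bigl(1/\rho+\log_2(2L)\bigr).
\]
\end{lemma}
\begin{proof}
We explore $H_\rho$ by depth-first search. Each vertex of $H$ is \emph{unvisited}, on the \emph{stack}, \emph{covered} or \emph{dead}, and initially all are unvisited. Until every vertex is covered or dead, we apply the first of the following rules that is possible.
\begin{itemize}
\itemsep 0mm
\item If the stack has $L$ vertices, declare them all covered and empty the stack.
\item If the stack is empty, push an unvisited vertex onto it.
\item If the top vertex $u$ has an unqueried edge $uv$ of $H$ with $v$ unvisited, query whether $uv$ lies in $H_\rho$, and push $v$ if it does.
\item Remove the top vertex from the stack and declare it dead.
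\end{itemize}
The stack always forms a path in $H_\rho$, so the covered vertices are those of a packing. Thus at most $sX$ edges of $H$ meet a covered vertex. Each query succeeds with probability $\rho$, whatever the earlier answers, and each success pushes a new vertex. So the expected number of queried edges is at most $2^k/\rho$.

It remains to show that at most $2^k\log_2(2L)$ unqueried edges have both ends dead. List the dead vertices in order of death, and cut the list into at most $2^k/L$ intervals of at most $L$ vertices. For an interval $W$, let $S_W$ be the stack just after the last vertex of $W$ dies. Consider an unqueried edge $uv$ with both ends dead, where $u$ dies first and $u\in W$. When $u$ dies, $v$ is not unvisited, since otherwise the third rule would apply. So $v$ is on the stack, and it stays there until it dies. Hence $u,v\in W\cup S_W$. This set has at most $2L$ vertices, so by Lemma~\ref{l:iso} it spans at most $L\log_2(2L)$ edges. Summing over the intervals gives the claim.
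\end{proof}

\begin{lemma}\label{l:cover}
With probability $1-o(1/n)$, the graph $G_1$ has a packing that covers at least $(1-3\delta)n$ vertices and in which every piece lies in a fibre outside $R$.
\end{lemma}
\begin{proof}
Let $s=\lfloor d/(2t)\rfloor$. For $0\le i\le t$, let $u_i$ be the expected proportion of vertices missed by a largest packing in $Q^{is}_\rho$, so that $u_0=1$. We claim that $u_t\le\delta$.

Fix $i<t$, let $k=(i+1)s$, and write $Q^k=Q^{is}\times Q^s$. Expose the edges in each copy $Q^{is}\times\{y\}$ and choose a largest packing there, breaking ties by the same rule in every copy. Taking these packings together shows that $u_{i+1}\le u_i$. The probability $\pi(x)$ that $(x,y)$ is left uncovered does not depend on $y$, and its average over $x$ is $u_i$. Let $H$ consist of the edges $(x,y)(x,y')$ of $Q^k$ whose ends are both uncovered. Different copies are independent, so by the Cauchy--Schwarz inequality,
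\[
\bE\, e(H)=s2^{s-1}\sum_x\pi(x)^2\ge s2^k\cdot\frac{u_i^2}{2}.
\]
The graph $H$ has maximum degree at most $s$, and none of its edges has been exposed. Any packing in $H_\rho$ can be added to the packings already chosen. Applying Lemma~\ref{l:dfs} conditionally on $H$ and taking expectations, we get
\[
u_{i+1}\le u_i-\frac{u_i^2}{2}+\frac{1/\rho+\log_2(2L)}{s}=u_i-\frac{u_i^2}{2}+\frac{\delta^2}{5}+o(1).
\]
If $u_t>\delta$, then $u_i>\delta$ for all $i$, and so $u_{i+1}<u_i-\delta^2/4$ for all $i<t$. This gives $u_t<1-t\delta^2/4\le0$, a contradiction.

Now split the fibres outside $R$ into copies of $Q^{ts}$, and take a largest packing of $G_1$ in each copy. Since $ts\le d/2$, the number of copies is $J\ge(1-\delta)2^{d/2}$. The proportions missed in the copies are independent, lie in $[0,1]$, and have mean at most $\delta$. By Lemma~\ref{l:mcdiarmid}, their average is at most $2\delta$ except with probability at most $2\exp(-2\delta^2J)=o(1/n)$. In that case at least $(1-2\delta)(1-\delta)n\ge(1-3\delta)n$ vertices are covered.
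\end{proof}

\paragraph{Joining the paths.}
A \emph{connector} is a path in $Q^d$ of length between $2$ and $2r$ whose ends lie outside $R$ and whose inner vertices lie in $R$. Any two distinct vertices $(x,y),(x',y')\notin R$ at distance at most $r$ are the ends of a connector. Indeed, let $z,z'\in D$ be neighbours of $y,y'$, respectively. Since $D$ is connected, there is a path from $(x,z)$ to $(x',z')$ inside $R$ of length at most $r+2^m$, and $r+2^m+2\le2r$.

\begin{lemma}\label{l:connect}
Let $A,B\subseteq V(Q^d)\setminus R$ be disjoint sets, each of size at least $n/d^7$. With probability at least $1-\exp(-n/\sqrt L)$, the graph $Q^d_\rho$ contains more than $n/\sqrt L$ vertex-disjoint connectors from $A$ to $B$.
\end{lemma}
\begin{proof}
Let $\cF$ be a maximal family of vertex-disjoint connectors from $A$ to $B$ in $Q^d$. Let $A'$ be the set of vertices of $A$ at distance more than $2r$ from every member of $\cF$. If $|A'|\ge n/d^8$, then Lemma~\ref{l:close} gives a connector from $A'$ to $B$. It is disjoint from all members of $\cF$, which contradicts maximality. Hence $|A\setminus A'|\ge n/d^7-n/d^8\ge n/d^8$. At most $(2r+1)(d+1)^{2r}\le d^{3r}$ vertices lie within distance $2r$ of a given connector, so $|\cF|\ge nd^{-3r-8}$.

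The members of $\cF$ lie in $Q^d_\rho$ independently, each with probability at least $\rho^{2r}\ge d^{-2r}$. The number that do so therefore dominates a binomial random variable with mean at least $nd^{-5r-8}=nL^{-o(1)}\ge8n/\sqrt L$, and Lemma~\ref{l:chernoff} completes the proof.
\end{proof}

\begin{lemma}\label{l:path}
With probability $1-o(1/n)$, the graph $G_1\cup G_2$ contains a path $T$ such that
\begin{enumerate}[\upshape(T1)]
\itemsep 0mm
\item $T$ has at least $(1-\eps)n$ vertices;
\item at most $n/\sqrt L$ vertices of $T$ lie in $R$;
\item every edge of $T$ with both ends outside $R$ lies in a fibre.
\end{enumerate}
\end{lemma}
\begin{proof}
Expose $G_1$ and fix a packing as in Lemma~\ref{l:cover}, say with $N\le n/L$ pieces. Orient each piece, and call its first $\lfloor\delta L\rfloor$ vertices its \emph{head} and its last $\lfloor\delta L\rfloor$ vertices its \emph{tail}. A \emph{link} from a piece $P$ to another piece $P'$ is a connector in $G_2$ from the tail of $P$ to the head of $P'$.

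Let $K=\lceil n/(d^6L)\rceil$, so that $K\lfloor\delta L\rfloor\ge n/d^7$. There are at most $4^N$ pairs of families of pieces. By Lemma~\ref{l:connect} and a union bound, the following fails with probability at most $4^{n/L}\exp(-n/\sqrt L)=o(1/n)$.
\begin{itemize}
\item[$(*)$] For any two disjoint families $\cA,\cB$ of at least $K$ pieces each, there are more than $n/\sqrt L$ vertex-disjoint links from members of $\cA$ to members of $\cB$.
\end{itemize}

Assume $(*)$, and run a depth-first search on the pieces. We maintain a stack, a family $\cU$ of unvisited pieces, a family $\cD$ of dead pieces, and the set $Z\subseteq R$ of inner vertices of all links selected so far. Initially all pieces are in $\cU$. If the stack is empty, push a member of $\cU$. Otherwise, if some link from the top piece to a piece $P'\in\cU$ avoids $Z$, select it and push $P'$. If there is no such link, move the top piece to $\cD$. Each step decreases $|\cU|-|\cD|$ by one, and we stop when $|\cU|=|\cD|$.

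At most $N$ links are selected, so $|Z|\le2rN\le n/\sqrt L$. Since $Z$ only grows and $\cU$ only shrinks, every link from a member of $\cD$ to a member of $\cU$ meets $Z$. By $(*)$, this forces $|\cU|=|\cD|<K$, so the stack holds at least $N-2K$ pieces. Consecutive pieces on the stack are joined by selected links, and these have disjoint interiors. We may therefore traverse the pieces in order, entering each in its head and leaving it from its tail. The resulting path $T$ satisfies (T2) and (T3), and its number of vertices is at least
\[
(1-2\delta)L(N-2K)\ge(1-2\delta)(1-3\delta-o(1))n\ge(1-\eps)n.\qedhere
\]
\end{proof}

\paragraph{Finding long cycles.}
Finally, we close a subpath of $T$ into a cycle slightly shorter than required, and then lengthen it two edges at a time.

\begin{proof}[Proof of Proposition~\ref{p:long}]
Expose $G_1\cup G_2$ and fix a path $T=v_1v_2\cdots$ as in Lemma~\ref{l:path}. Let $Z=V(T)\cap R$, let $w=\lceil n/d^6\rceil$, and let $T'$ be the subpath of $T$ from $v_w$ to $v_{\lfloor n/5\rfloor}$. We show that $G_3$ has two properties, each with probability $1-o(1/n)$.

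\emph{Closing cycles.} For even $\ell\in[n/4,(1-\eps)n]$, let
\[
A=\{v_1,\ldots,v_w\}\setminus R\qquad\text{and}\qquad B_\ell=\{v_{\ell-2w+1},\ldots,v_{\ell-w}\}\setminus R .
\]
These sets are disjoint, and by (T2) each has at least $n/d^7$ vertices. By Lemma~\ref{l:connect} and a union bound, with probability $1-o(1/n)$ the graph $G_3$ contains, for every such $\ell$, more than $n/\sqrt L\ge|Z|$ disjoint connectors from $A$ to $B_\ell$. One of them, say $F_\ell$, avoids $Z$ and hence meets $T$ only in its ends. Together with the subpath of $T$ between these ends, it forms a cycle $C_\ell\supseteq T'$ whose length lies between $\ell-3w$ and $\ell-w+2r\le\ell$.

\emph{Detours.} By (T2), at least $n/6$ edges of $T'$ have both ends outside $R$. By (T3), each of them has the form $(x,y)(x',y)$ with $y\notin D$. For each such edge, fix a neighbour $z\in D$ of $y$, and call the path $(x,y)(x,z)(x',z)(x',y)$ its \emph{detour}. A vertex outside $R$ lies on at most two detours. A vertex of $R$ has at most $m$ neighbours outside $R$, so it lies on at most $2m$ detours. Discard the at most $2m|Z|=o(n)$ detours that meet $Z$. Each remaining detour meets at most $8m$ detours, itself included, so we can greedily choose at least $n/(50m)$ vertex-disjoint ones. These lie in $G_3$ independently, each with probability $\rho^3\ge d^{-3}$. By Lemma~\ref{l:chernoff}, with probability $1-o(1/n)$ at least $n/d^4$ of them do.

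Suppose that both properties hold, and fix an even $\ell\in[n/4,(1-\eps)n]$. At most $2r+1$ of the chosen detours meet $F_\ell$. Each of the others meets $C_\ell$ only in the ends of its own edge, and replacing that edge by the detour lengthens the cycle by two. Since $Q^d$ is bipartite, $C_\ell$ has even length. So we reach length exactly $\ell$ after at most $3w/2$ replacements, and at least $n/d^4-2r-1\ge3w/2$ are available in $G_3$. The total failure probability is $o(1/n)$, which is at most $2^{-d}$ for large $d$.
\end{proof}

\end{document}
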